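\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wS}{\tilde{\mathcal{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Bandwidth and Memory Requirements of\\ Decentralized Sequential Change Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential change detection in discrete time by a fixed number of independent sensors that report to a fusion center without feedback. Messages take $b$ values. Whenever a sensor transmits, it erases its observations, apart from a register with $M$ states. We show that the smallest additional delay over the centralized CUSUM test is of exact order $(\log\gamma)^{1/10}(bM)^{-2/5}$, up to an additive constant, where $\gamma$ is the mean time to a false alarm. For one-bit messages and no register, this lowers the bound $O(\sqrt{\log\gamma})$ of Fellouris and Moustakides to the optimal order $(\log\gamma)^{1/10}$. Second-order asymptotic optimality is possible, at any fixed communication rate, if and only if the bits sent and the bits stored at a transmission add up to at least $\frac14\log_2\log\gamma-O(1)$. In particular, it is possible with one-bit messages. The rule that attains the bound uses a shared random sequence and needs only second moments. The lower bound holds with or without shared randomness, provided that one log-likelihood ratio has a density.
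\end{abstract}

\section{Introduction}
Consider $K$ sensors that observe independent data streams and report to a fusion center. At an unknown time the distribution of every stream changes. The fusion center has to raise an alarm quickly, while keeping the mean time to a false alarm above a level $\gamma$. If it sees all the data, Page's CUSUM test \cite{page} is optimal \cite{lorden71,moust}, and its delay is of order $\log\gamma$. If the sensors can send only a few bits, and only from time to time, some additional delay is to be expected. We call this additional delay the \emph{loss}. A rule is \emph{second-order} asymptotically optimal if its loss stays bounded as $\gamma\to\infty$.

Rules that apply a fixed quantizer to every observation generally have a loss of order $\log\gamma$; see \cite{mei,tart}, and \cite{xie} for recent work with adaptive one-bit quantizers. Mei \cite{mei} obtained a loss of $O(\sqrt{\log\gamma})$ by combining local CUSUM decisions, and a data-efficient version of his rule appears in \cite{ban}. The work closest to ours is that of Fellouris and Moustakides \cite{fm}, whose rule, D-CUSUM, is based on level-triggered communication. In continuous time it is second-order optimal with one-bit messages. In discrete time, part of an overshoot is lost at every transmission. Their bound on the loss is then $O(\sqrt{\log\gamma})$ for one-bit messages, and it stays bounded only if the alphabet grows at least like $\log\gamma$. It is natural to ask how much of this loss is unavoidable.

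We answer this question up to constants. Suppose that messages take $b$ values, and that a sensor keeps one of $M$ states when it transmits and erases its observations. We construct a rule whose loss is $O(1+(\log\gamma)^{1/10}(bM)^{-2/5})$, and we prove that no rule does better, for any $b\ge2$ and $M\ge1$. Thus, a stored bit is worth as much as a transmitted one, and second-order optimality requires exactly that $bM$ be at least of order $(\log\gamma)^{1/4}$. The rule differs from D-CUSUM in three respects. A sensor waits to transmit until its statistic is very close to a value that the fusion center can identify. Its silence certifies that the statistic keeps growing at the post-change rate. Finally, it reports accurately only when an alarm is likely to be near.

In Section 2 we formulate the problem and review the existing level-triggered rules. In Section 3 we define the new rule and state the upper and lower bounds. We conclude in Section 4. The longer proofs are given in Appendices A--E.

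\section{Sequential Change Detection}
Sensor $k$, $1\le k\le K$, observes $\xi^k_1,\xi^k_2,\dots$, and all observations are independent. Under $\Pro_\tau$, $\tau\in\{0,1,\dots,\infty\}$, the density of $\xi^k_t$ is $f^k_\infty$ for $t\le\tau$ and $f^k_0$ for $t>\tau$. The two Kullback--Leibler numbers between these densities are assumed positive and finite. We set
\[
X^k_t:=\log\frac{f^k_0(\xi^k_t)}{f^k_\infty(\xi^k_t)},\qquad u^k_t:=\sum_{i\le t}X^k_i,\qquad I^k:=\E_0[X^k_1],
\]
and write $X_t,u_t,I$ for the sums over $k$. The centered versions are $\eta^k_t:=X^k_t-I^k$ and $W^k_t:=u^k_t-I^kt$. As in \cite{fm}, we assume throughout that
\begin{equation}\label{second}
\E_0[(X^k_1)^2]<\infty,\qquad 1\le k\le K .
\end{equation}
The sensors and the fusion center may share an i.i.d.\ sequence $\{\omega_t\}$ that is independent of the data. We denote by $\cF_t$ the $\sigma$-algebra generated by the observations and by this sequence up to time $t$.

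We write $L:=\log\gamma$ and $n_0:=L/I$. The letters $C,c$ denote positive constants that may change from line to line. They depend only on $K$ and the densities, and so does the meaning of ``large $\gamma$''.

\subsection{The centralized setup}
We use Lorden's criterion \cite{lorden71}, in Kullback--Leibler units:
\[
\cJ[\cT]:=I\,\sup_{\tau\ge0}\,\operatorname{ess\,sup}\,\E_\tau[(\cT-\tau)^+\,|\,\cF_\tau],
\qquad
\cJ^*:=\inf\{\cJ[\cT]:\E_\infty[\cT]\ge\gamma\},
\]
where the infimum is over $\{\cF_t\}$-stopping times. By Wald's identity this is the problem studied in \cite{fm}, with $\gamma$ rescaled by a constant. The loss of a rule $\cT$ with $\E_\infty[\cT]\ge\gamma$ is $\cJ[\cT]-\cJ^*$. The size of the benchmark is known; compare \cite[Lemma 1]{fm}.

\begin{lemma}\label{lem:cen}
For large $\gamma$ we have $|\cJ^*-L|\le C$.
\end{lemma}
\begin{proof}
Appendix A gives a proof in a form that we also need for the lower bound.
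\end{proof}

We will use Doob's and Kolmogorov's maximal inequalities, and the following classical facts about a random walk whose increments have finite variance.
\begin{itemize}
\item[(F1)] If the drift is positive, the mean overshoot over a positive level is bounded uniformly in the level \cite{lorden70}, and the mean number of visits to any interval of length $l$ is at most $C(1+l)$ \cite[Chapter XI]{feller}.
\item[(F2)] If the drift is negative, the supremum of the walk is integrable \cite{kw}.
\item[(F3)] If the increments are not constant, the probability that the walk lies at time $t\ge1$ in a given interval of length $l$ is at most $C(1+l)/\sqrt t$ \cite{rog}.
\end{itemize}

\subsection{The decentralized setup}
Sensor $k$ sends messages $z^k_1,z^k_2,\dots$ at integer times $\tau^k_1<\tau^k_2<\cdots$. We put $\tau^k_0:=0$ and denote by $m^k_t$ the number of its messages up to time $t$. The alarm is a stopping time of the filtration generated by the messages, their times and $\{\omega_t\}$.

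A rule belongs to the class $\cC(b,M)$ if messages take at most $b$ values and each sensor operates as follows. At each transmission it writes one of $M$ values in a register and erases its observations. That is, for $\tau^k_{n-1}<t\le\tau^k_n$, the decision to transmit at $t$, the message and the new register content are functions of
\begin{itemize}
\item the observations $\xi^k_i$, $\tau^k_{n-1}<i\le t$, and the current register content;
\item the time $t$, the sensor's earlier messages and their times, and $\omega_1,\dots,\omega_t$.
\end{itemize}
The fusion center knows everything in the second item. Thus $M$ measures what a sensor retains about its past data beyond what it has already reported, and $M=1$ means that it retains nothing.

This is a quantitative variant of the storage constraint of \cite{fm}, where each message must be determined by the observations since the previous one. We restrict the communication times as well as the messages, and we let both depend on the register and on information known to the fusion center.

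\subsubsection{D-CUSUM}
In D-CUSUM \cite{fm}, a sensor transmits whenever $u^k$ has moved by an amount of order $\Delta$ since its last message, so the mean communication period is of order $\Delta$. The message gives the direction of the move and a quantized overshoot. This rule is in $\cC(b,1)$. When each $X^k_1$ has a positive density, \cite[Theorem 2]{fm} bounds its loss, for fixed $K$, by
\begin{equation}\label{old}
C\Bigl(\Delta+\frac{\theta L}{\Delta}\Bigr).
\end{equation}
Here $\theta$ measures the quantization error and is at least of order $1/b$. The expression \eqref{old} is therefore at least of order $\sqrt{L/b}$.

\subsubsection{Other treatments of the overshoot}
For sequential testing with bounded log-likelihood ratios, Yilmaz, Moustakides and Wang \cite{ymw} quantize the overshoot by randomized rounding, and Yilmaz and Wang \cite{yw} encode it in the position of a pulse between two sampling instants. Both obtain second-order optimality when the resolution grows like the logarithm of the inverse error probability. For change detection, Li and Wang \cite{lw} carry the exact overshoot over to the next message, which corresponds to an infinite register.

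We use both randomized rounding and carry-over below. We also use subtractive dither \cite{schu} and the idea, familiar from remote estimation \cite{lipsa}, of reporting only deviations from a prediction.

\section{W-CUSUM}
The following heuristic explains both the rule and the exponents. Suppose that we can afford a loss $D$. After the change, $u^k$ stays within $D$ of its linear prediction for about $D^2$ steps. A sensor knows the time of the alarm only up to $\sqrt L$, so it must send about $\sqrt L/D^2$ messages. If it can name $Q\approx bM$ values at each step and can wait $D^2$ steps, it can transmit at a time when $u^k$ is within $1/(QD)$ of one of them. The information lost in a message is the square of this error. The total loss is then $D+\sqrt L/(Q^2D^4)$, which is smallest when $Q^2D^5\approx\sqrt L$.

We call the rule that realizes this W-CUSUM, after the narrow windows in which its sensors transmit.

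\subsection{Definition of the rule}
Let $b\ge2$ and $M\ge1$, and let $\Delta\in[1,L^{1/10}]$ be the desired communication period. Put $a:=\min_kI^k/3$ and $\delta:=1/50$. Let $H\ge2$ be the constant specified in Appendix C, let $y_0:=50H$, and let $D_0\ge\max\{16y_0,K^2\}$ be a sufficiently large constant. Define
\[
Q:=(b-1)M,\qquad D:=\max\{D_0\Delta,\;L^{1/10}Q^{-2/5}\},\qquad Y:=L/\sqrt D,
\]
so that
\begin{equation}\label{par}
D_0\le D\le D_0L^{1/10},\qquad Q^2D^5\ge\sqrt L .
\end{equation}
Let $R:=0$ if $Q<L^{1/8}$ and $R:=(y_0/20)\log L$ otherwise. Finally, set
\[
\rho(A):=D\bigl(1+|A-n_0|/\sqrt L\bigr)^{1/2},\qquad A\ge0 .
\]
The variable $\omega_t$ consists of a fair coin, which decides whether $t$ is a \emph{check time}, and of $K$ further independent components. The $k$th of these drives the random choices of sensor $k$.

We describe one sensor and drop its index. The sensor divides time into \emph{episodes}. Its state consists of the starting time $s$ of the current episode, a \emph{prediction} $p$ and an \emph{offset} $x$, all initially $0$. The sum $v:=p+x$ approximates the local log-likelihood ratio accumulated since time $s$. At time $t$ we write
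\[
\rho:=\rho(t-s),\qquad y:=x+\rho,\qquad w:=v-a(t-s).
\]
Thus $y$ is the distance of $v$ above the line $p-\rho$. We divide its range into layers $[l_j,2l_j)$, where $l_j:=2^j\rho$, and give the following layers a window length $\lambda_j$ and a probability $\pi_j$:
\begin{align*}
&\text{lower layers, } j\le-2,\ l_j>y_0/2: &&\lambda_j:=\min\{1,\,32H\rho/l_j^2\}, &&\pi_j:=4H/(l_j\lambda_j);\\
&\text{upper layers, } j\ge1: &&\lambda_j:=\min\{Q,\,l_j/\rho^2\}, &&\pi_j:=(2^\delta-1)2^{-\delta j-1}.
\end{align*}
The lower probabilities sum to at most $16H/y_0+1/16<1/2$, and the upper ones sum to $1/2$. At time $t$ the sensor performs Step 1 and then at most one of Steps 2--4.

\begin{enumerate}
\item \emph{Update.} Set $p\leftarrow p+I^k$ and $x\leftarrow\min\{x+\eta_t,\,Y\}$.
\item \emph{Restart.} If $w\le-D$ or $y<y_0-R$, send the symbol $0$ and set $s\leftarrow t$, $p\leftarrow0$, $x\leftarrow0$. A restart with $y<y_0-R$ is called an \emph{overflow}.
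\item \emph{Check.} Otherwise, if $t$ is a check time and $y<y_0$, transmit. Set $p\leftarrow p-\rho$. Let the new $x$ be one of the two neighbors of $y$ in the grid $\{y_0+1-Q/i:1\le i\le Q\}$, chosen at random so that the mean of $e^x$ is $e^y$.
\item \emph{Window.} Otherwise, if $t$ is not a check time, draw layer $j$ with probability $\pi_j$ (possibly no layer), and draw $g$ uniformly from $(l_j-\rho-\lambda_j,\,2l_j-\rho)$. Transmit if
\[
\max\{y_0,l_j\}\le y<2l_j\quad\text{and}\quad g\le x<g+\lambda_j .
\]
In that case, divide $[0,\lambda_j)$ into $Q$ equal cells and let the new $x$ be the midpoint of the cell that contains $x-g$. Set $p\leftarrow p+g-\log(r^{-1}\sinh r)$, where $r:=\lambda_j/(2Q)$.
\end{enumerate}
Step 3 can occur only if $Q\ge L^{1/8}$. For large $\gamma$ its grid then covers $[y_0-R,y_0]$, with spacing at most $2(y_0+1-y)^2/Q\le1$ around $y$.

The quantities $s,p,\rho,j,g$ are determined by $\{\omega_t\}$ and by the messages and their times. After Step 3 or 4, the offset is one of $Q$ values, whose list is determined in the same way. The sensor splits the index of this value into a symbol in $\{1,\dots,b-1\}$, which it sends, and a value in $\{1,\dots,M\}$, which it stores. Hence the scheme obeys the constraints of $\cC(b,M)$.

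The fusion center computes
\[
\Lambda_t:=\sum_{k=1}^K\Bigl[p^k_t-\rho^k_t-\frac a2\bigl(\max_is^i_t-s^k_t\bigr)\Bigr]
\]
and stops at
\[
\wS:=\inf\{t\ge1:\ t\text{ is a check time, no sensor transmits at }t,\ \Lambda_t\ge\nu\},
\]
where $\nu:=L+\log\sum_{i\ge0}(i+1)^Ke^{-ai/2}$. Silence at a check time guarantees that $v^k\ge p^k-\rho^k$. The last term in $\Lambda_t$ penalizes disagreement about the time of the change. For the analysis, we let the sensors continue after the alarm.

Let $\eps_t$ be the decrease of $v$ caused by Step 3 or 4 at time $t$, and $\eps_t:=0$ if neither step leads to a transmission. Given the past, the current observations, the layer and a transmission in Step 4, the variable $x-g$ is uniform on $[0,\lambda_j)$. Consequently, in both steps,
\begin{equation}\label{unb}
|\eps_t|\le1,\qquad \E[e^{-\eps_t}\,|\,\cF_{t-1},\ \text{the observations and the coin at time }t]=1 .
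\end{equation}
More precisely, $|\eps_t|$ is at most the grid spacing in Step 3 and at most $\lambda_j/Q$ in Step 4. We will also use the following facts repeatedly. A restart, a check or a lower window leaves $x\le y_0$. Every window leaves $x\ge0$. An upper window requires $x\ge\rho$, and replaces $x$ by a number not exceeding $\min\{Q,2x/\rho^2\}$.

\subsection{The upper bound}
The first lemma shows that the false alarm and rate constraints are met.

\begin{lemma}\label{lem:fa}
For large $\gamma$ we have $\E_\infty[\wS]\ge\gamma$, and $\E_\tau[m^k_t]\le t/\Delta$ for all $k$, $t$ and $0\le\tau\le\infty$. Moreover, at the end of every time step,
\begin{equation}\label{inv}
x\le Y,\qquad y\ge y_0-R,\qquad w\ge x^+-2D .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix B.
\end{proof}

To bound the delay, we fix $\tau$ and a history up to $\tau$ with $\wS>\tau$, and move the time origin to $\tau$. In the next two lemmas, $\Pro$ and $\E$ refer to the resulting conditional law, the walks $u^k,W^k$ start from $0$, and the current episodes began at times $s\le0$. The constants do not depend on the history. Put
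\[
n:=\lceil2n_0\rceil,\qquad T:=\inf\{t:u_t\ge\nu\}.
\]
The next lemma controls the information that is erased at the transmissions.

\begin{lemma}\label{lem:err}
Let $O^k$ be the time of the last overflow of sensor $k$ in $[1,n]$, or $0$ if there is none. For large $\gamma$,
\[
\E\Bigl[\sum_{t=1}^n(\eps^k_t)^2\Bigr]\le CD,\qquad \E[O^k]\le C .
\]
\end{lemma}
\begin{proof}
See Appendix C.
\end{proof}

With its help we can compare W-CUSUM with a detector that sees all the data and knows where to start.

\begin{lemma}\label{lem:path}
For large $\gamma$ there are an event $\Omega$ and a random variable $\Xi\ge0$ such that $\Pro(\Omega^c)\le CD/L$, $\E[\Xi;\Omega]\le CD$, and $\wS\le T+\Xi\le n$ on $\Omega$.
\end{lemma}
\begin{proof}
See Appendix D.
\end{proof}

\begin{theorem}\label{th:up}
Assume \eqref{second}. For large $\gamma$ and all $b\ge2$, $M\ge1$ and $1\le\Delta\le(\log\gamma)^{1/10}$, W-CUSUM belongs to $\cC(b,M)$ and satisfies $\E_\infty[\wS]\ge\gamma$. Each sensor satisfies $\E_\tau[m^k_t]\le t/\Delta$ for all $t$ and $\tau\le\infty$, and
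\begin{equation}\label{new}
\cJ[\wS]-\cJ^*\le C\Bigl(\Delta+\frac{(\log\gamma)^{1/10}}{(bM)^{2/5}}\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
In view of Lemma \ref{lem:fa}, only \eqref{new} remains. By Wald's identity and (F1), $\E[T]\le n_0+C$. Lemma \ref{lem:path} therefore gives
\[
\E[\wS\wedge n]\le\E[T]+\E[\Xi;\Omega]+n\Pro(\Omega^c)\le n_0+CD,\qquad\Pro(\wS>n)\le CD/L .
\]
These bounds hold for every history, so we can apply them again at times $n,2n,\dots$. Hence
\[
\E[\wS]\le\frac{n_0+CD}{1-CD/L}\le n_0+C'D .
\]
Thus $\cJ[\wS]\le L+CD$, and we conclude by Lemma \ref{lem:cen} and $Q\ge bM/2$.
\end{proof}

\subsection{The lower bound}
The second term in \eqref{new} cannot be reduced, even if the communication rate is unrestricted.

\begin{theorem}\label{th:low}
Assume \eqref{second}, that $K\ge2$, and that $X^1_1$ has a Lebesgue density. For large $\gamma$ and all $b\ge2$ and $M\ge1$, every rule $\cT\in\cC(b,M)$ with $\E_\infty[\cT]\ge\gamma$ satisfies
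\[
\cJ[\cT]-\cJ^*\ge c\,\frac{(\log\gamma)^{1/10}}{(bM)^{2/5}}-C .
\]
\end{theorem}
\begin{proof}
See Appendix E.
\end{proof}

The condition $K\ge2$ is needed, since a single sensor can run CUSUM by itself. The density assumption is weaker than the one made in \cite{fm}. Under these conditions the two theorems give, uniformly in $b$ and $M$,
\begin{equation}\label{sharp}
1+\inf_{\substack{\cT\in\cC(b,M)\\ \E_\infty[\cT]\ge\gamma}}\bigl(\cJ[\cT]-\cJ^*\bigr)=\Theta\Bigl(1+\frac{(\log\gamma)^{1/10}}{(bM)^{2/5}}\Bigr).
\end{equation}
This remains true if any fixed upper limit is imposed on the communication rate.

For one-bit messages and no register, the optimal loss is of order $L^{1/10}$, whereas \eqref{old} gives $L^{1/2}$ at best. For larger alphabets and no register, the loss can be kept bounded exactly when $b$ is at least of order $L^{1/4}$, whereas \eqref{old} needs order $L$. In general, second-order asymptotic optimality is attainable if and only if
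\[
\log_2b+\log_2M\ge\tfrac14\log_2\log\gamma-O(1).
\]
Taking $b=2$, we see that one-bit messages at an arbitrarily low fixed rate suffice in discrete time, as they do in continuous time, and we also see how much memory this requires.

\section{Conclusions}
We determined the order of the optimal loss in decentralized change detection as a function of the false alarm period, the alphabet size and the memory that survives a transmission. It depends on the last two only through their product, and it is attained by W-CUSUM under a second moment condition.

Some limitations should be noted. Unlike D-CUSUM, our rule uses a shared random sequence, and its sensors keep the quantities $s$ and $p$ that they have already made known to the fusion center. We do not know whether the order in \eqref{sharp} is attained without shared randomness. We kept $K$ fixed, and we do not claim that the dependence of \eqref{new} on a growing $\Delta$ is optimal. The numerical constants were chosen to simplify the proofs, and we make no claim about performance at moderate $\gamma$.

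\appendix

\section{}
The lower bound in Lemma \ref{lem:cen} follows from the next lemma, which is also the starting point of Appendix E. Its proof averages over the change time, as in the analysis of the Shiryaev--Roberts rule.

\begin{lemma}\label{lem:red}
Let $\cT$ be a bounded stopping time with $\Gamma:=\E_\infty[\cT]\ge\gamma/2$. For each $s\ge0$ let $\cF_s\subset\cG^s\subset\cF_{\cT\vee s}$ be a $\sigma$-algebra for which $\cT$ and $(u^K_t)_{t\le\cT}$ are measurable. Let $V^s$ be the log-likelihood ratio of $\Pro_s$ to $\Pro_\infty$ on $\cG^s$. Then, for some $s$,
\[
\E_s[(L-V^s)^+\,|\,\cF_s]\le C_1
\]
on a subset of $\{\cT>s\}$ of positive probability, where $C_1$ depends only on the densities.
\end{lemma}
\begin{proof}
For $s<\cT$ put $\alpha_s:=e^{-u^K_s}/\sum_{0\le t<\cT}e^{-u^K_t}$. A change of measure gives
\[
\sum_s\E_s[\alpha_se^{-V^s};\cT>s]=\sum_s\E_\infty[\alpha_s;\cT>s]\le1 .
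\]
Moreover, $(L-V^s)^+\le\gamma\alpha_se^{-V^s}+\log(1/\alpha_s)$ and $\log(1/\alpha_s)\le2\sum_{t<\cT}e^{(u^K_s-u^K_t)/2}$.

Let $\chi:=\E_\infty[e^{X^K_1/2}]=\E_0[e^{-X^K_1/2}]<1$. Conditioning on $\cF_{s\wedge t}$, we find
\[
\E_s[e^{(u^K_s-u^K_t)/2};\cT>s]\le\chi^{|s-t|}\,\Pro_\infty(\cT>s\wedge t).
\]
The sum of the right-hand side over $s$ and $t$ is at most $2\Gamma/(1-\chi)$. Hence
\[
\sum_s\E_s[(L-V^s)^+;\cT>s]\le C_1\Gamma=C_1\sum_s\Pro_s(\cT>s)
\]
with $C_1:=2+4/(1-\chi)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cen}]
Any rule with $\E_\infty[\cT]\ge\gamma$ can be truncated at a deterministic time so that $\E_\infty[\cT]\ge\gamma/2$, and this does not increase $\cJ[\cT]$. Apply Lemma \ref{lem:red} with $\cG^s=\cF_{\cT\vee s}$. Then $V^s=u_\cT-u_s$ on $\{\cT>s\}$, and Wald's identity gives $\cJ[\cT]\ge L-C_1$.

Conversely, CUSUM with threshold $L$ has mean time to a false alarm at least $\gamma$, and its delay is at most the first passage time of the post-change walk over $L$ \cite{lorden71}. By (F1), $\cJ^*\le L+C$.
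\end{proof}

\section{}
\begin{proof}[Proof of Lemma \ref{lem:fa}]
\emph{False alarms.} Fix nonnegative integers $s_1,\dots,s_K$ with minimum $j$ and maximum $j+i$. Put $Z^k_t:=1$ for $t<s_k$ and $Z^k_t:=e^{v^k_t}\ind{s^k_t=s_k}$ for $t\ge s_k$, where the state is taken at the end of the step. The product $Z_t:=\prod_kZ^k_t$ satisfies $Z_j\le1$ and
\[
Z_t\le Z_{t-1}\prod_{k:\,s_k<t}e^{X^k_t-\eps^k_t}.
\]
Under the conditioning in \eqref{unb}, the errors of different sensors are independent. Hence $Z$ is a nonnegative $\Pro_\infty$-supermartingale.

If the alarm is raised while the episodes have starting times $s_1,\dots,s_K$, then $\wS>j$ and $Z_{\wS}\ge e^{\nu+ai/2}$. By the maximal inequality, this has probability at most $\Pro_\infty(\wS>j)e^{-\nu-ai/2}$. There are at most $(i+1)^K$ vectors with given $i$ and $j$. Summing, we get $\Pro_\infty(\wS<\infty)\le\E_\infty[\wS]/\gamma$, so $\E_\infty[\wS]\ge\gamma$.

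\emph{Rate.} Step 1 increases $|x|$ by at most $|\eta_t|$, and no other step increases it. An overflow, a check or a window decreases it by at least $D/4$. Every other restart ends an episode in which $w$ has fallen by at least $D$, and $w$ falls by at most $|X^k_t|+|\eta_t|+a+1$ in one time step. Thus
\[
m^k_t\le\frac CD\sum_{i\le t}(1+|X^k_i|),
\]
with $C$ independent of $D_0$. Since $X^k_1$ is integrable under both laws and $D\ge D_0\Delta$, the claim follows for large $D_0$.

\emph{Invariants.} The first two inequalities in \eqref{inv} are immediate from Steps 1--4. By Step 2 and \eqref{unb}, $w\ge-D-1$ at the end of each time step. The quantity $w-x=p-a(t-s)$ starts at $0$, and it increases at time steps with no transmission or with an upper window. After any other transmission $x\le y_0$, so $w-x\ge-D-1-y_0$. The last inequality in \eqref{inv} follows.
\end{proof}

\section{}
\begin{proof}[Proof of Lemma \ref{lem:err}]
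We fix a sensor. In this appendix $x_t,y_t,\rho_t$ are the values just after Step 1, and $\cP_t$ is generated by $\cF_{t-1}$ and the observations at time $t$. Note that $\cP_t$ determines whether there is a restart at $t$, and hence determines $\rho_{t+1}$. We have
\begin{equation}\label{lip}
|\rho(A+1)^2-\rho(A)^2|\le D^2/\sqrt L\le CL^{-3/10}\le1 .
\end{equation}
Furthermore,
\begin{equation}\label{sum}
\sum_{t=1}^{n+1}\rho_t^{-4}\le C\sqrt L/D^4\le CQ^2D .
\end{equation}
Indeed, one episode contributes at most $\sum_A\rho(A)^{-4}\le C\sqrt L/D^4$, and at most five episodes have age at least $n_0/2$ at some time in $[1,n+1]$. Each time at which the age is smaller contributes at most $C/(LD^4)$. The second inequality is \eqref{par}.

Suppose that there is no restart at $t$. By Step 4, the conditional probability of a window transmission, given $\cP_t$, is $\pi_j\lambda_j/(2(l_j+\lambda_j))$ when $y_t\ge y_0$ lies in layer $j$. It is therefore
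\begin{align}
&\text{between } H/y_t^2\text{ and }8H/y_t^2 &&\text{if } y_0\le y_t<\rho_t/2,\label{hlow}\\
&\text{at least } c\,(x_t/\rho_t)^{-\delta}\big/(\rho_t^2+x_t/Q) &&\text{if } x_t\ge\rho_t.\label{hup}
\end{align}

\emph{A drift inequality near the lower boundary.} Let $\bar y:=\max\{y,y_0\}$. Let $h(y):=1/y$ for $y\ge y_0$ and $h(y):=e^{1-y/y_0}/y_0$ for $y<y_0$. For $\beta\in\{4,38,40\}$ and $y=x+\rho$, define
\[
F_\beta(x,\rho):=\bigl((h(y)-2/\rho)^+\bigr)^\beta,\qquad U_\beta(y):=h(y)^\beta/\bar y^2 .
\]
Then $F_\beta=0$ for $y\ge\rho/2$. Distinguishing whether $h(y)\ge4/\rho$ or not, we get
\begin{equation}\label{U}
U_\beta(y)\le2^\beta F_\beta/\bar y^2+(4/\rho)^{\beta+2}.
\end{equation}
Since $h'=-h/\bar y$ and $0\le h''\le2h/\bar y^2$ almost everywhere, we have $|\partial_x^2F_\beta|\le\beta(\beta+1)U_\beta$ and $|\partial_\rho F_\beta|\le\beta\rho U_\beta$. The function $U_\beta$ is decreasing, and $\log U_\beta$ is Lipschitz with constant $(\beta+2)/y_0\le1/2$. The increment $\eta$ has mean zero, and $\E[\eta^2e^{\eta^-/2}]<\infty$ by \eqref{second} and $\E_0[e^{-X^k_1}]=1$. Taylor's formula and \eqref{U} now give, for $|\rho'-\rho|\le1/\rho$,
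\begin{equation}\label{tay}
\E[F_\beta(x+\eta,\rho')]\le F_\beta(x,\rho)+CU_\beta(y)\le(1+C_0/\bar y^2)F_\beta(x,\rho)+C\rho^{-\beta-2},
\end{equation}
where $C_0$ does not depend on $H$, $y_0$ or $D_0$. We define $H:=C_0+2$. By \eqref{lip}, inequality \eqref{tay} describes the effect of Step 1, since the cap at $Y$ does not change $F_\beta$.

A restart or a window resets $F_\beta$ to $0$. A check transmission raises $y$ by at least $\rho-1\ge2y_0$, so it at least halves $h(y)$, and hence $F_\beta$. In view of \eqref{hlow}, Steps 2--4 multiply the conditional mean of $F_\beta$ by at most $1-H/\bar y^2$. They do not decrease $y$ unless they leave $F_\beta=0$. Writing $F_{\beta,t}:=F_\beta(x_t,\rho_t)$, we obtain
\begin{equation}\label{drift}
\E[F_{\beta,t+1}\,|\,\cP_t]\le(1-2/\bar y_t^2)\,F_{\beta,t}\,\ind{\text{no restart at }t}+C\rho_{t+1}^{-\beta-2}.
\end{equation}
By \eqref{inv} and \eqref{tay}, $\E[F_{\beta,1}]\le Ch_*^\beta$, where $h_*:=h(y_0-R)$. If $Q<L^{1/8}$, then $h_*=1/y_0$ and $D\ge L^{1/20}$. Otherwise $h_*=L^{1/20}/y_0$. In both cases $Dh_*\ge cL^{1/20}$.

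\emph{Overflows.} Let $\Phi_t:=(t+y_0^2)F_{40,t}+y_0^2F_{38,t}$. We have $F_{40}\le(y_0/\bar y)^2(F_{40}+F_{38})$, because $F_{40}\le F_{38}/y^2$ for $y\ge y_0$. Thus \eqref{drift} yields, for $t\le n$,
\[
\E[\Phi_{t+1}\,|\,\cP_t]\le\Phi_t\ind{\text{no restart at }t}+CnD^{-40}.
\]
At an overflow, $\Phi_t\ge t(h_*/2)^{40}$. Summing over $t$, we get $\E[O]\le C+Cn^2(Dh_*)^{-40}\le C$.

\emph{Errors of checks.} These occur only if $Q\ge L^{1/8}$, and they satisfy
\[
\eps_t^2\le4(y_0+1-y_t)^4/Q^2\le CF_{4,t}/(Q^2\bar y_t^2).
\]
Summing \eqref{drift} for $\beta=4$ and using \eqref{sum}, we bound their expected total by $C(L^{1/5}+Q^2D)/Q^2\le CD$.

\emph{Errors of lower windows.} By \eqref{hlow}, the definition of $\lambda_j$ and \eqref{U}, their contribution to $\E[\eps_t^2|\cP_t]$ is at most
\[
C\rho_t^2U_4(y_t)/Q^2\le C\bigl(\rho_t^2F_{4,t}/\bar y_t^2+\rho_t^{-4}\bigr)/Q^2 .
\]
Let $\sigma\ge1$ be the time of the first window transmission. It contributes at most $1$, and it leaves $F_4=0$, so $\E[\rho_{\sigma+1}^2F_{4,\sigma+1};\sigma<n]\le C$ by \eqref{tay}. If $F_{4,t}>0$ and there is no restart at $t$, then $\rho_{t+1}^2\le\rho_t^2(1+\bar y_t^{-2})$ by \eqref{lip}. Hence \eqref{drift} gives
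\[
\E[\rho_{t+1}^2F_{4,t+1}\,|\,\cP_t]\le(1-\bar y_t^{-2})\rho_t^2F_{4,t}+C\rho_{t+1}^{-4}.
\]
Summing over $\sigma<t\le n$ and using \eqref{sum}, we see that the expected total is at most $CD$.

\emph{Errors of upper windows.} Put $z:=x^+/(Q\rho^2)$ and $\Psi:=z^2/(1+z^2)$. An upper window has $\eps_t^2\le\min\{1,2z_t\}^2\le5\Psi_t$. It leaves $z\le\min\{1,2z_t\}/\rho_t^2$, so it at least halves $\Psi$, even after the next change of $\rho$. Let $\kappa_t$ be its conditional probability given $\cP_t$.

Since $|\partial\Psi/\partial\log\rho^2|=2\Psi/(1+z^2)$, the change of $\rho$ within an episode multiplies $\Psi$ by at most $1+CL^{-3/10}/(\rho^2(1+z^2))$. If $x_t\ge\rho_t$ and there is no restart, this factor is at most $1+\kappa_t/4$, because $\kappa_t\ge cL^{-\delta}/(\rho_t^2(1+z_t))$ by \eqref{hup}. If $x_t<\rho_t$, the change of $\rho$ adds at most $C/(Q^2\rho_t^4)$ to $\Psi$, and any transmission leaves $\Psi\le C/(Q^2\rho_t^4)$. A restart leaves $\Psi=0$. Finally, $|\partial_x^2\Psi|\le2/(Q^2\rho^4)$, and the cap can only decrease $\Psi$. Altogether,
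\[
\E[\Psi_{t+1}\,|\,\cP_t]\le\Psi_t-\kappa_t\Psi_t/4+C/(Q^2\rho_{t+1}^4).
\]
As $0\le\Psi\le1$, summation and \eqref{sum} give $\E[\sum_{t\le n}\kappa_t\Psi_t]\le CD$. This completes the proof.
\end{proof}

\section{}
\begin{proof}[Proof of Lemma \ref{lem:path}]
In this appendix, states are taken at the end of a time step unless we say otherwise. Let $\Omega_1$ be the event that $\max_{t\le n}|W^k_t|\le Y/5$ for all $k$. By Kolmogorov's inequality, $\Pro(\Omega_1^c)\le Cn/Y^2\le CD/L$. Since $KY\le L$, on $\Omega_1$ we have
\begin{equation}\label{Tloc}
\frac{n_0}2\le T\le\frac{3n_0}2,\qquad|T-n_0|\le C\Bigl(1+\sum_k\max_{t\le n}|W^k_t|\Bigr).
\end{equation}
In particular, $\E[(T-n_0)^2;\Omega_1]\le CL$. We call a nonnegative random variable \emph{small} if its expectation on $\Omega_1$ is at most $CD$. The letter $\Xi$ denotes a small variable that may change from line to line.

No transmission raises $x$ above $\max\{x,y_0\}$. Hence, for $r\le t$,
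\begin{equation}\label{rise}
x_t\le\max\{x_r,y_0\}+\operatorname{osc}[r,t],
\end{equation}
where $\operatorname{osc}[r,t]$ is the maximum minus the minimum of the sensor's walk $W$ on $[r,t]$. For $r<t$ the same bound holds for the value of $x$ just after Step 1.

\emph{Part 1: restarts.} Fix a sensor, and write $u,W$ for its local walks. Let $G$ be the time of its last restart in $[1,n]$, or $0$ if there is none. Let $s$ be the start of its episode at time $n$, so that $s^+=G$.

By \eqref{unb}, $0\le\E[\eps_t|\cP_t]\le\E[\eps_t^2|\cP_t]$. Lemma \ref{lem:err} and Doob's inequality then show that $E:=2\max_{t\le n}|\sum_{i\le t}\eps_i|$ is small. So is $S:=\sup_t(|W_t|-at/2)$, by (F2).

On $\Omega_1$, by \eqref{rise}, the cap in Step 1 is not reached in $[1,n]$ after a time at which $x\le y_0$. It can therefore act only during the initial episode. If it last acts at time $t$, then the total amount removed is at most $x_0+W_t-Y\le x_0^+$. By \eqref{inv}, $w_0$ minus this amount is at least $-2D$.

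If $G>O$, every episode that ends in $(O,G]$ ends with $w\le-D$. Adding the increments of $w$ over these episodes, we get
\[
u_G-u_O-a(G-O)\le D+E .
\]
On the other hand, $u_G-u_O\ge I^k(G-O)-2S-aG$ and $I^k\ge3a$. Thus $aG\le I^kO+D+E+2S$, and $G$ is small by Lemma \ref{lem:err}.

For $G<t\le n$ we have $v_t\ge u_t+as^--2D-E$ if $G=0$, and $v_t\ge u_t-u_G-E$ otherwise. Here $u_G\le CG+S$. Restoring the indices, we also have $\max_is^i-s^k\le\max_iG^i+(s^k)^-$. Therefore, on $\Omega_1$,
\begin{equation}\label{stat}
\Lambda_t\ge u_t+\frac a2\sum_k(s^k)^--\sum_k(x^k_t+\rho^k_t)-\Xi,\qquad\max_kG^k<t\le n .
\end{equation}
From now on we work on $\Omega_2:=\Omega_1\cap\{\max_kG^k\le n_0/4\}$. By Markov's inequality, $\Pro(\Omega_2^c)\le CD/L$.

\emph{Part 2: the data just before $T$.} Let $\zeta_t:=(X^1_t,\dots,X^K_t,\omega_t)$. For $\varphi\ge0$ and $i\ge1$,
\begin{equation}\label{back}
\E[\varphi(\zeta_{T-i+1},\dots,\zeta_T);T\ge i]\le C\,\E[(1+X_i^+)\varphi(\zeta_1,\dots,\zeta_i)].
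\end{equation}
Indeed, $T=t$ implies $u_{t-1}<\nu\le u_t$. Given $\zeta_{t-i+1},\dots,\zeta_t$, this confines $u_{t-i}$ to an interval of length $X_t^+$, and it remains to sum over $t$ using (F1). In particular, $\E|\eta^k_T|\le C$. If $\varphi$ does not depend on its last argument, the weight $1+X_i^+$ can be dropped.

\emph{Part 3: the offset at time $T-1$.} Fix a sensor. We claim that
\begin{equation}\label{off}
x_{T-1}\le\Xi+CL^{-1/10}s^-.
\end{equation}
Let $q_i:=2^i$, and let $i_1$ be the first index with $Dq_i\ge Y$. For $0\le i<i_1$ we have $Dq_i<Y\le L$, and we set
\[
\mu_i:=\bigl\lceil q_i^{2\delta}(D^2q_i^{2/3}+Dq_i/Q)\bigr\rceil,\qquad t_0:=T-1,\qquad t_{i+1}:=t_i-\mu_i .
\]
By \eqref{par}, $Q\sqrt D\ge L^{1/20}$ and $QD\ge L^{1/10}$. Using also $D\le CL^{1/10}$, we find
\begin{equation}\label{look}
t_0-t_{i+1}\le C\mu_i\le C\min\{L^{0.99},\,L^{0.48}q_i^{2/3}\}.
\end{equation}
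In particular, all the times $t_i$ exceed $n_0/4$.

Call $i$ \emph{bad} if one of the following holds:
\begin{itemize}
\item[(i)] $\operatorname{osc}[t_{i+1},t_0]>Dq_i/4$;
\item[(ii)] at every time in $(t_{i+1},t_i]$, the values after Step 1 satisfy $Dq_i/2\le x\le3Dq_i$ and $\rho\le\min\{x,2Dq_i^{1/3}\}$, and there is no transmission.
\end{itemize}
By \eqref{back} and Kolmogorov's inequality, (i) has probability at most $C\mu_i/(Dq_i)^2$. To bound (ii), condition on all the observations, which fixes $T$. By \eqref{hup}, at each time at which the stated inequalities hold, a transmission has conditional probability at least $cq_i^{\delta}/\mu_i$. So (ii) has probability at most $\exp(-cq_i^\delta)$. Consequently,
\[
\E\Bigl[\sum_{i\text{ bad}}Dq_i;\Omega_1\Bigr]\le C\sum_{i<i_1}\Bigl(Dq_i^{2\delta-1/3}+\frac{q_i^{2\delta}}Q+Dq_ie^{-cq_i^\delta}\Bigr)\le C\Bigl(D+\frac{L^{2\delta}}Q\Bigr)\le CD .
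\]

Put $N:=(|T-n_0|+|s|)/\sqrt L$. Call $i$ \emph{good} if it is not bad and $q_i\ge\max\{8,N^{3/2}\}$. For good $i$,
\begin{equation}\label{half}
x_{t_{i+1}}\le2Dq_i\quad\Longrightarrow\quad x_{t_i}\le Dq_i .
\end{equation}
To see this, suppose that the hypothesis holds and the conclusion fails. By \eqref{rise}, throughout $(t_{i+1},t_i]$ we have $x\le3Dq_i$ after Step 1 and $x>3Dq_i/4$ at the end of the time step. There is then no transmission, since it would leave $x\le\max\{y_0,6q_i/D\}$. By \eqref{look}, the age of the episode is within $3\sqrt L\,q_i^{2/3}$ of $n_0$, so $\rho\le2Dq_i^{1/3}\le Dq_i/2$. Thus (ii) holds, a contradiction.

Let $i_*\le i_1$ be the smallest index such that all $i\in[i_*,i_1)$ are good. Starting from $x\le Y\le Dq_{i_1}$, we deduce from \eqref{half} and \eqref{rise} that $x_{T-1}\le2Dq_{i_*}$. Hence
\[
x_{T-1}\le\min\Bigl\{Y,\;CD\Bigl(1+N^{3/2}+\sum_{i\text{ bad}}q_i\Bigr)\Bigr\}.
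\]
The variable $D(|T-n_0|/\sqrt L)^{3/2}$ is small by \eqref{Tloc}. Also,
\[
\min\{Y,\,D(|s|/\sqrt L)^{3/2}\}\le Y^{1/3}D^{2/3}|s|/\sqrt L\le CL^{-1/10}|s| .
\]
Since $|s|=G+s^-$, this proves \eqref{off}.

\emph{Part 4: pending checks.} For a fixed sensor let $B_t:=(y_0+D/2-y_t)^+$. Step 1 increases $B$ by at most $\eta_t^-+1$. A check transmission decreases it by at least $D/2$, and any other transmission resets it to $0$. At a check time with no transmission, $B_t\le D/2$. Hence
\[
B_t\le\max\bigl\{D/2,\;B_{t-1}+\eta_t^-+1-(D/2)\ind{t\text{ is a check time}}\bigr\}.
\]
Since $B_0\le D/2+R$ and $R\le T-1$, it follows that
\[
B_{T-1}\le\frac D2+\max_{0\le i<T}\sum_{t=T-i}^{T-1}\psi_t,\qquad\psi_t:=\eta_t^-+2-(D/2)\ind{t\text{ is a check time}} .
\]
Choose $\vartheta>0$ with $\E[e^{\vartheta(\eta^-+2)}]\le5/4$. For large $D_0$ we then have $\E[e^{\vartheta\psi_1}]\le3/4$. By \eqref{back}, the exponential of $\vartheta$ times the above maximum has mean at most $C\sum_i(3/4)^i$. So $B_{T-1}$ is small.

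\emph{Part 5: the alarm.} Let $C_2:=1+\sum_k\E[(\eta^k_1)^-+1]$. By the strong Markov property, (F2) and $\E|\eta^k_T|\le C$, there is a variable $\Xi_0\ge0$ with $\E[\Xi_0]\le C$ such that, for all $j\ge0$ and all $k$,
\begin{gather*}
|W^k_{T+j}-W^k_{T-1}|\le\Xi_0+\frac{aj}8,\qquad\sum_k\sum_{t=T}^{T+j}\bigl((\eta^k_t)^-+1\bigr)\le\Xi_0+C_2j,\\
\bigl|\#\{\text{check times in }(T,T+j]\}-j/2\bigr|\le\Xi_0+j/16 .
\end{gather*}
Suppose that $T+j\le n$. Then $u_{T+j}\ge\nu+Ij-K(2\Xi_0+aj/8)$. By \eqref{rise} and the definition of $\rho$,
\[
x^k_{T+j}\le\max\{x^k_{T-1},y_0\}+2\Xi_0+\frac{aj}4,\qquad\rho^k_{T+j}\le D+\frac D{\sqrt L}\bigl(|T-n_0|+|s^k|+j\bigr).
\]
Insert these bounds and \eqref{off} into \eqref{stat}. For large $\gamma$, the term $\frac a2(s^k)^-$ absorbs all the other multiples of $(s^k)^-$. Since $I\ge3Ka$, we obtain
\begin{equation}\label{grow}
\Lambda_{T+j}\ge\nu+Ij/2-\Xi .
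\end{equation}

Next, suppose that $T+2j\le n$ and that some sensor transmits at every check time in $(T+j,T+2j]$. There are at least $j/4-2\Xi_0$ such times and no restarts. The first observations of Part 4 give
\[
\frac D2\Bigl(\frac j4-2\Xi_0\Bigr)\le\sum_kB^k_{T-1}+\Xi_0+2C_2j .
\]
If $D_0\ge32C_2$, this bounds $j$ by a small variable. Together with \eqref{grow}, this yields a small $\Xi$ such that $\wS\le T+\Xi$ on $\Omega_2$ whenever $T+\Xi\le n$. Take $\Omega:=\Omega_2\cap\{\Xi\le n_0/2\}$ and apply Markov's inequality.
\end{proof}

\section{}
\begin{proof}[Proof of Theorem \ref{th:low}]
We may assume that $\cJ[\cT]<\infty$ and, after truncation, that $\cT$ is bounded and $\E_\infty[\cT]\ge\gamma/2$. The letters $D$, $N$, $B$ and $A$ have new meanings in this appendix.

\emph{Part 1: reduction to one change time.} The \emph{record} of sensor 1 consists of its communication times, messages and register contents. Let $\cG^s$ be generated by $\cF_s$, by $\cT$ and, up to time $\cT$, by this record, the sequence $\{\omega_t\}$ and the observations of sensors $2,\dots,K$. Lemma \ref{lem:red} provides a time $s$ and a history with $\cT>s$. Fix them, move the time origin to $s$, and write $\Pro,\E,\cG,V$ for the corresponding objects. We have
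\[
\E[(L-V)^+]\le C_1,\qquad\E[u_\cT]\le\cJ[\cT].
\]
The variable $Z:=u_\cT-V$ satisfies $\E[e^{-Z}]=1$, so $\E[Z]\ge0$ and $\E[Z^-]\le1$. With $D:=\cJ[\cT]-L+2C_1+3$, it follows that
\begin{equation}\label{lb1}
D\ge1,\qquad\E[Z]\le D,\qquad\E|u_\cT-L|\le D .
\end{equation}
By Lemma \ref{lem:cen}, it suffices to prove that
\begin{equation}\label{goal}
(bM)^2D^5\ge c\sqrt L .
\end{equation}

The transmissions of sensor 1 divide its observations into blocks. Fix $\{\omega_t\}$. By the definition of $\cC(b,M)$, the event that the record up to a given time takes a given value is a product of events $\mathcal A_i$, one for each block, including the last, unfinished one. For a completed block, $\mathcal A_i$ is determined by the earlier record and by the block's length, message and new register content. Let $\ell_i$ be the increment of $u^1$ over the block, and put
\[
\eps_i:=\ell_i-\log\frac{\Pro_0(\mathcal A_i)}{\Pro_\infty(\mathcal A_i)} .
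\]
The event $\{\cT=t\}$ depends on the observations of sensor 1 only through its record. Hence $Z=\sum_i\eps_i$, where the sum is over the blocks up to time $\cT$, and $\E[e^{-\eps_i}|\cG]=1$ for each of them. Since $e^{-x}-1+x\ge\min\{x^2,1\}/3$, we obtain
\begin{equation}\label{lb2}
D\ge\E[Z]=\E\Bigl[\sum_i(e^{-\eps_i}-1+\eps_i)\Bigr]\ge\frac13\,\E\Bigl[\sum_i\min\{\eps_i^2,1\}\Bigr].
\end{equation}

\emph{Part 2: sensor 1 transmits shortly before the alarm.} Let $m:=\lceil B_0D^2\rceil$, where $B_0\ge1$ is chosen below. We may assume that $m\le\sqrt L$, since otherwise \eqref{goal} holds. Let $T'$ be the first passage time of $u$ over $L-Bm$. We claim that the constants $B,B',B_0,B'',A$ can be chosen, in this order, so that each of the following events has probability at least $19/20$:
\begin{itemize}
\item[(a)] $|u_\cT-L|\le20D$;
\item[(b)] $u_t<L-20D$ for all $t\le T'+2m$;
\item[(c)] $\cT\le T'+B'm$;
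\item[(d)] if (a) and (b) hold, then sensor 1 transmits in $(\cT-2m,\cT]$;
\item[(e)] $|u_t-L|\le B''m$ for all $t\in[T',T'+B'm]$;
\item[(f)] $[T',T'+B'm]\subset(n_0-A\sqrt L,\,n_0+A\sqrt L)$.
\end{itemize}
For (a), use \eqref{lb1}. For (b) and (e), apply Markov's inequality to the overshoot at $T'$ plus the sum of $|X_t|$ over the following $O(m)$ steps. For (f), use Kolmogorov's inequality. For (c), Wald's identity gives
\begin{equation}\label{lb3}
I\,\E[(\cT-T')^+]=\E[u_\cT-u_{T'};\cT>T']\le D+Bm\le(B+1)m .
\end{equation}

It remains to treat (d). For a multiple $r\ge0$ of $m$, let $\cT_r$ be the alarm time that would result if sensor 1 were silent after time $r$. It is a function of $\cF_r$, of $\{\omega_t\}$ and of the observations of the other sensors. Events (a) and (b) imply $\cT>T'+2m$. So if (d) fails, there is a multiple $r$ of $m$ with
\[
T'\le r<\cT,\qquad\cT_r\in(r+m,r+2m],\qquad|u_{\cT_r}-L|\le20D .
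\]
Condition on the variables that determine $\cT_r$, and apply (F3) to $u^1_{\cT_r}-u^1_r$. The displayed event has probability at most $CDm^{-1/2}\,\Pro(T'\le r<\cT)$. By \eqref{lb3}, the sum of $\Pro(T'\le r<\cT)$ over the multiples of $m$ is at most $1+(B+1)/I$. Hence (d) fails with probability at most $C/\sqrt{B_0}$, and the claim follows.

On the intersection of (a)--(f), sensor 1 therefore transmits at some time $t\le\cT$ with $|t-n_0|<A\sqrt L$ and $|u_t-L|\le B''m$.

\emph{Part 3: sensor 1 transmits many times.} Let $t_1<t_2<\cdots$ be the transmission times of sensor 1 after $n_0-A\sqrt L$, where we let it continue after the alarm. There is no feedback, so these times are independent of the walk $u^K$. Applying (F3) to that walk, we get
\[
\Pro(t_i<\infty,\ |u_{t_i}-L|\le B''m)\le Cm/\sqrt L .
\]
Let $N:=\lfloor c\sqrt L/m\rfloor$, with $c$ so small that the sum of these probabilities over $i\le N$ is at most $1/20$. If $N=0$, then \eqref{goal} holds. Otherwise $N\ge c\sqrt L/(2m)$, and by Part 2 the event
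\[
\Omega':=\{t_{N+1}\le\min\{\cT,\,n_0+A\sqrt L\}\}
\]
has probability at least $13/20$. On $\Omega'$, the $N$ blocks $(t_i,t_{i+1}]$, $i\le N$, all appear in \eqref{lb2}. At most $N/4$ of them are longer than $m':=\lceil8A\sqrt L/N\rceil\le Cm$.

\emph{Part 4: a short block is rarely reported accurately.} Choose a bounded set $\mathcal B$ on which the density of $X^1_1$ is bounded and for which $\Pro(X^1_1\notin\mathcal B)\le1/32$. Integrating over the first increment and applying (F3) to the others, we obtain, for every interval $J$ and every $t\ge1$,
\[
\Pro(X^1_1\in\mathcal B,\ u^1_t\in J)\le C\int_J\Pro(z-u^1_{t-1}\in\mathcal B)\,dz\le\frac{C|J|}{\sqrt t}.
\]
Condition on $\cF_{t_i}$ and on $\{\omega_t\}$. For each possible length $t$ of the next block, the quantity subtracted from its increment in the definition of $\eps$ takes at most $bM$ values. Hence the conditional probability that this block has length at most $m'$ and error $|\eps|\le\epsilon$ is at most
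\[
\frac1{32}+\sum_{t\le m'}\frac{CbM\epsilon}{\sqrt t}\le\frac1{32}+CbM\epsilon\sqrt m .
\]
Take $\epsilon:=c/(bM\sqrt m)\le1$, with $c$ so small that this is at most $1/16$. By Markov's inequality, with probability at least $3/4$ there are at most $N/4$ such blocks among the first $N$.

Combining this with Part 3, we see that with probability at least $2/5$, at least $N/2$ of the blocks in \eqref{lb2} have $|\eps|>\epsilon$. Therefore
\[
D\ge cN\epsilon^2\ge\frac{c\sqrt L}{(bM)^2m^2}\ge\frac{c\sqrt L}{(bM)^2D^4},
\]
which is \eqref{goal}.
\end{proof}

\end{document}
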